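\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{step}[equation]{}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\bP}{\mathbb P}
\newcommand{\tX}{\widetilde X}\newcommand{\tC}{\widetilde C}
\newcommand{\cO}{\mathcal O}\newcommand{\cV}{\mathcal V}\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}\newcommand{\cF}{\mathcal F}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}\newcommand{\cX}{\mathcal X}\newcommand{\cE}{\mathcal E}
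\newcommand{\cD}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\eu}{\operatorname{eu}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\htop}{h^1_{\rm top}}\newcommand{\cm}{\chi_{\min}}

\title[Natural bundles of rank two]{Generic surface singularities.\\
Natural bundles of rank two and non-abelian coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagy and N\'emethi expressed the cohomology of the natural line bundles of a generic normal
surface singularity in terms of the resolution graph. These bundles belong to the characters of
the fundamental group of the link. We extend the formula to the bundles which belong to
representations of rank two. The link is arbitrary, and the representation may be ramified along a
curve. This gives topological formulae for the geometric genus of all triple coverings and all
dihedral coverings of a generic singularity.

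The result is quantitative: in rank $n\leq 2$ the cohomology exceeds its topological value by $k$
only in codimension at least $k/n$. Examples show that this bound is attained, and that the
formulae fail in rank three and for coverings of degree four.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The geometric genus of a complex normal surface singularity $(X,o)$, like most of its analytic
invariants, can change in a deformation with constant topological type. Nagy and N\'emethi
\cite{NNII} found the generic values of many such invariants when the link $M$ is a rational
homology sphere. Their results rest on one formula. Let $\tX$ be a generic good resolution with
canonical class $K$, let $Z$ be an effective cycle, and let $l'$ be an element of the dual lattice
with positive coefficients along the support of $Z$. Then the natural line bundle $\cO_{\tX}(-l')$
satisfies
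\begin{equation}\label{eq:NN}
h^1(\cO_Z(-l'))=\chi(l')-\min_{0\leq l\leq Z}\chi(l'+l),\qquad \chi(l'):=-(l',l'+K)/2 .
\end{equation}
Natural line bundles are the logarithmic extensions of the flat line bundles of $X\setminus o$.
Thus (\ref{eq:NN}) is a statement about the characters of $\pi_1(M)$, and it controls the abelian
coverings. In this note we determine up to which rank it extends to other representations: it holds
in rank two, and it fails from rank three on.

We need some notation; details are in section \ref{s:prel}. Let $C\subset X$ be a reduced curve
germ, possibly empty. Let $\tX\to X$ be a resolution such that the exceptional curve
$E=\cup_vE_v$ and the strict transform $\tC$ form a simple normal crossing divisor $D=\cup_vD_v$.
No condition is imposed on $M$. A {\it natural bundle} is a vector bundle $\cV$ on $\tX$ with an
integrable connection $\nabla$, logarithmic along $D$, whose residues $R_v$ have real eigenvalues.
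These eigenvalues are the {\it exponents} of $\cV$. (They are automatically real if $C=\emptyset$.)
A {\it lattice} of $\cV$ is a $\nabla$--stable locally free subsheaf of $\cV(*E)$ which agrees with
$\cV$ off $E$. The Riemann--Roch expression is
\begin{equation}\label{eq:chi}
\chi(\cV):=-\frac12\sum_{E_v}\big(E_v^2\,\tr R_v^2+(K,E_v)\,\tr R_v\big)
-\sum_{p}\tr \big(R_v(p)R_w(p)\big),
\end{equation}
where $p\in D_v\cap D_w$ runs over the nodes of $D$. For $\cV=\cO_{\tX}(-l')$ it equals $\chi(l')$.

Any unitary representation $\rho$ of $\pi:=\pi_1(M\setminus C)$ is the monodromy of a unique
natural bundle $\cV_\rho$ with exponents in $[0,1)$, see \cite{De}. Let $\Lambda_\rho$ be the set
of its lattices. The lattices of a natural bundle and the values of $\chi$ on them are topological
data: they can be read from the graph and from filtrations of the monodromy representation, see
\ref{ss:top}. Finally, $p_a:=1-\min_{l>0}\chi(l)$ denotes Wagreich's arithmetic genus \cite{Wa}.

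\vspace{2mm}

\noindent{\bf Theorem A.} {\em Assume that the analytic structure of $(\tX,D)$ is generic.

(a) Let $\cV$ be a natural bundle of rank $\leq2$ with arbitrary monodromy. If its exponents are
positive along $E$ and non-negative along $\tC$, then, with $\cU$ running over lattices,
$$h^1(\tX,\cV)=\chi(\cV)-\min_{\cU\subset\cV}\chi(\cU).$$

(b) Let $\rho$ be unitary of rank $\leq 2$, without non-zero invariant vectors. Then this identity
holds for every $\cV\in\Lambda_\rho$. Moreover,
$h^1(\tX,\cV_\rho)=\chi(\cV_\rho)-\min_{\Lambda_\rho}\chi$.

(c) For $\rho$ as in (b), the Hilbert function of the module $H^0(\tX\setminus E,\cV_\rho)$ is
$$\dim\frac{H^0(\tX\setminus E,\cV_\rho)}{H^0(\tX,\cV)}=
\min_{\cU\subset\cV}\chi(\cU)-\min_{\Lambda_\rho}\chi\qquad(\cV\in\Lambda_\rho).$$

(d) Let $(X',o')\to(X,o)$ be a finite covering by a normal germ, unramified off $C\cup o$. Assume
that its permutation representation is $1\oplus\rho_1\oplus\dots\oplus\rho_r$ with all $\rho_i$
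of rank $\leq 2$. Then
$$p_g(X',o')=p_a+\sum_i\Big(\chi(\cV_{\rho_i})-\min_{\Lambda_{\rho_i}}\chi\Big).$$
This applies to all coverings of degree $\leq3$, and to all Galois coverings whose group has an
abelian subgroup of index $\leq 2$.}

\subsection{The key statement}
For lattices $\cV'\subset\cV$ of rank $n$ put $\cF=\cV/\cV'$ and
$$\htop(\cF):=\chi(\cV)-\min_{\cV'\subset\,\cU\subset\cV}\chi(\cU).$$
The main example is $\cF=\cV|_Z$. One has $h^1(\cF)\geq\htop(\cF)$ for any analytic structure. We
call $\cF$ {\it positive} if the exponents of $\cV$ are positive along each component of the
support of $\cF$, and, in case $n\geq2$, non-negative along each component of $D$ which meets this
support. For $n=1$ this is the sign condition of (\ref{eq:NN}).

In a deformation of $(\tX,D)$ over a base $Q$ the sheaf $\cF$ has a canonical extension
$\{\cF_q\}_{q\in Q}$ with constant monodromy. As in \cite{NNII}, genericity refers to complete
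deformations, see \ref{ss:def}.

\vspace{2mm}

\noindent{\bf Theorem B.} {\em Assume that $n\leq2$ and that $\cF$ is positive. Then in the base of
any complete deformation, and for any $k\geq1$, every component of the closed analytic set
$$\{q\in Q\,:\,h^1(\cF_q)\geq\htop(\cF)+k\}$$
has codimension at least $k/n$. In particular, $h^1(\cF)=\htop(\cF)$ for a generic analytic
structure.}

\vspace{2mm}

Formula (\ref{eq:NN}) is the case where $n=k=1$, $C=\emptyset$ and $M$ is a rational homology
sphere. The estimate for larger $k$ adds information in rank one too. For instance, the locus
$\{p_g\geq p_a+k\}$ has codimension at least $k$ (Corollary \ref{cor:pg}).

\subsection{Discussion of earlier work}
The proof of (\ref{eq:NN}) in \cite{NNII} is based on the Abel map of \cite{NNI}. Later Nagy
extended the formula to relatively generic structures \cite{NaR}, and gave an algorithm for the
Chern classes which violate the sign condition \cite{NaC}. He also proved that under this condition
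the possible values of $h^1(\cO_Z(-l'))$ form an interval \cite{NaP}. The multiplicity of a generic
singularity was computed in \cite{NNM}. All these results concern line bundles. We know of no
earlier statement in rank two, and of no earlier form of the estimate for $k\geq2$.

Our proof does not use (\ref{eq:NN}). In place of the Abel map we differentiate sections by
$\nabla$ (Lemma \ref{lem:obs}). This device is standard on smooth curves. It underlies the treatment
of the Petri map by Arbarello and Cornalba \cite{AC}, and the study of isomonodromic deformations
by Biswas, Heu and Hurtubise \cite{BHH} and by Landesman and Litt \cite{LL}. Rank two is known to
behave well in several related problems. Examples are Heu's theorem on the maximal stability of
generic isomonodromic deformations \cite{He}, Raynaud's theorem on theta divisors \cite{Ra}, and the
minimax theorem of Iwata and Murota for matrices with $2\times2$ blocks \cite{IM}.

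The new difficulty is that our curves are reducible and non-reduced. A section of a rank two bundle
is a multivalued map to $\C^2$, and its Jacobian may vanish to high order along a part of $E$.
Proposition \ref{prop:key} deals with this part by constructing a second section there.

\subsection{The range of validity}
Section \ref{s:ex} shows that the bound $k/n$ is attained. It also shows that Theorem B fails in
every rank $n\geq3$, already on the $E_8$ singularity, and that Theorem A(d) fails in degree four.
Positivity cannot be omitted from Theorem B, even in rank one \cite[\S6.1]{NNII}. We do not determine
the generic cohomology of non-positive bundles, apart from those in Theorem A(b).

\section{Preliminaries on natural bundles}\label{s:prel}

\subsection{Lattices}\label{ss:lat}
We regard $\tX$ as a germ along $E\neq\emptyset$. Let $\Theta$ be the rank two bundle of vector
fields tangent to $D$. A subsheaf is {\it stable} if the operators $\nabla_\xi$, $\xi\in\Theta$,
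preserve it. If $D_v=\{x=0\}$, then $R_v$ is the endomorphism of $\cV|_{D_v}$ induced by
$\nabla_{x\partial_x}$. It is horizontal, so its eigenvalues are constant. The two residues at a node
commute. If $M$ is a rational homology sphere, then a power of $\cO_{\tX}(-l')$ has the form
$\cO_{\tX}(-l)$ with $l$ integral. Hence $d$ induces a connection on $\cO_{\tX}(-l')$, whose exponents
are the coefficients of $l'$.

We will use the following facts.

(1) A reflexive sheaf on $\tX$ is locally free. Hence the reflexive hull of a stable coherent sheaf
between two lattices is a lattice, and inclusions of lattices can be tested at general points of
$E$. The intersection of two lattices is a lattice, and any chain between two given lattices is
finite.

(2) If $\cU\subset\cV$, then each exponent of $\cU$ along $D_v$ is an exponent of $\cV$ along $D_v$
plus a non-negative integer. Indeed, on a transversal disc $\cU/x\cU$ is a subquotient of
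$\cV/x^N\cV$ for $N\gg0$.

(3) Consider an integrable connection in variables $(x,y,q_1,\dots,q_r)$, logarithmic along $xy=0$.
Parallel transport along the fields $\partial/\partial q_i$ identifies it locally with the pullback
of its restriction to $q=0$. The same is true for horizontal morphisms and for stable coherent
subsheaves. (A system $g$ of generators satisfies a linear equation $\partial g/\partial q_i=Ag$, so
it differs from $g|_{q_i=0}$ by an invertible matrix.) If the only pole is $x=0$, then $y$ can be
counted among the $q_i$.

For a coherent sheaf supported on $E$ we write $\eu=h^0-h^1$. On such sheaves $H^1$ is right exact.
Thus $h^1$ does not change if we divide by a subsheaf of finite length.

\subsection{The topological description}\label{ss:top}
We recall the classical dictionary of Levelt and Deligne \cite{Le,De}. Let $G_v$ be the fundamental
group of the complement of $D$ in a tubular neighbourhood of $D_v$. It acts on the space $V$ of
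multivalued flat sections. Let $F^v_a\subset V$ consist of those $u$ for which
$|x|^{a+\epsilon}u$ is bounded on sectors, in a frame of $\cV$, for all $\epsilon>0$. This is an
increasing $G_v$--invariant filtration, and the meridian of $D_v$ has the single eigenvalue
$e^{-2\pi ia}$ on $\gr^v_aV$.

The natural bundles with given monodromy correspond bijectively to the collections of such
filtrations, and the correspondence preserves inclusions. The lattices of $\cV$ are obtained by
changing the filtrations of the compact components. Furthermore,
$$\tr R_v^j=\sum_aa^j\dim\gr^v_aV,\qquad
\tr \big(R_v(p)R_w(p)\big)=\sum_{a,b}ab\,\dim\gr^v_a\gr^w_bV.$$
Hence the right hand sides in Theorem A, and the number $\htop$, are topological.

\subsection{The Riemann--Roch formula}
Let $G$ be the quotient of $\cV|_{E_v}$ by a stable subbundle, and put $\tau=\tr(R_v|G)$. Then
\begin{equation}\label{eq:deg}
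\deg G=-\tau E_v^2-\sum_{p\in E_v}\tr(R_w(p)|G),
\end{equation}
where the sum runs over the nodes on $E_v$. To see this, take non-zero rational sections $g$ of
$\det G$ and $h$ of $\cO_{E_v}(-E_v)$. The expression $\nabla g/g-\tau\nabla h/h$ has no
$dx/x$ term, so it is a rational 1--form on $E_v$. The residue theorem for this form is
(\ref{eq:deg}).

\begin{remark}
If $C=\emptyset$, then the exponents of any integrable logarithmic connection are real (compare
\cite{Ka}). Indeed, let $a_v$ be the largest imaginary part of an exponent along $E_v$. Apply
(\ref{eq:deg}) to the corresponding generalized eigenbundle of $R_v$. This gives
$(\sum_w a_wE_w,E_v)\geq0$ for all $v$, so all $a_v\leq0$ by negative definiteness. The smallest
imaginary parts are $\geq0$ by the same argument.
\end{remark}

\begin{lemma}\label{lem:RR}
For lattices $\cU\subset\cV$ one has $\eu(\cV/\cU)=\chi(\cU)-\chi(\cV)$. Consequently
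$h^1(\cF)\geq\htop(\cF)$, and $h^1(\tX,\cV)\geq\chi(\cV)-\chi(\cU)$.
\end{lemma}
\begin{proof}
By additivity we can assume that $\cU\neq\cV$ and that no lattice lies strictly between them. Take
$E_v$ in the support of $G:=\cV/\cU$. By Nakayama's lemma the reflexive hull of $\cU+\cV(-E_v)$ is not
$\cV$, so it is $\cU$. Hence $G$ is a vector bundle on $E_v$, say of rank $m$. There are exact sequences
$$0\to G'\to\cV|_{E_v}\to G\to0,\qquad 0\to G(-E_v)\to\cU|_{E_v}\to G'\to0 .$$
Passing from $G$ to $G(-E_v)$ adds the identity to $R_v$ and does not change $R_w(p)$. By
(\ref{eq:chi}) and (\ref{eq:deg}) we get
$\chi(\cU)-\chi(\cV)=\deg G-m(E_v+K,E_v)/2=\eu(G)$.

For the inequalities, note that $H^1(\tX,\cV)$ maps onto $H^1(\cV/\cU)$. So does $H^1(\cF)$ whenever
$\cV'\subset\cU$.
\end{proof}

\subsection{Blowing up nodes}
Let $b$ be the blow up of a node $p$ of $D$. Then $b^*\Theta$ is the bundle of vector fields tangent
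to $b^{-1}(D)$. Hence $b^*\cV$ is natural, with residue $R_v(p)+R_w(p)$ along the new curve.

\begin{lemma}\label{lem:blow}
The sheaf $b^*\cF=b^*\cV/b^*\cV'$ has the same cohomology as $\cF$, and
$\htop(b^*\cF)\leq\htop(\cF)$. If $n=2$, $\cF$ is positive and $p$ lies on its support, then $b^*\cF$
is positive.
\end{lemma}
\begin{proof}
The first statement follows from $b_*\cO=\cO$ and $R^1b_*\cO=0$. The last one holds because
$R_v(p)$ and $R_w(p)$ commute. Next, take a lattice $b^*\cV'\subset\cW\subset b^*\cV$, and let $\cU$ be
the reflexive hull of $b_*\cW$. The sheaf $b_*(\cW/b^*\cV')=b_*\cW/\cV'$ has finite colength in
$\cU/\cV'$, and $R^1b_*(\cW/b^*\cV')$ has finite length. Hence
$\eu(\cW/b^*\cV')\leq\eu(\cU/\cV')$, that is, $-\eu(b^*\cV/\cW)\leq-\eu(\cV/\cU)$.
\end{proof}

\section{Deformations and the generic analytic structure}

\subsection{Complete deformations}\label{ss:def}
A {\it deformation} of $(\tX,D)$ is a holomorphic submersion $\lambda:\cX\to Q$ onto a ball, together
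with a divisor $\cD\subset\cX$. We require that $(\tX,D)$ is one of the fibers and that $(\cX,\cD)$ is,
locally on $\cX$, a product over $Q$. We also require that the components $\cE_v$ of $\cD$ which extend
the curves $E_v$ are proper over $Q$. The space $\cX$ is a germ along $\cup_v\cE_v$. A cycle $Z$ and its
extension to $\cX$ are denoted by the same symbol. `General' means outside a proper closed analytic subset.

Let $\Theta_\cX$ be the bundle of vector fields tangent to $\cD$, and let $\Theta\subset\Theta_\cX$ be
the subbundle of vertical ones. For a cycle $Z>0$ the sequence
\begin{equation}\label{eq:KS}
0\to\Theta|_{Z_q}\to\Theta_\cX|_{Z_q}\to T_qQ\otimes\cO_{Z_q}\to0
\end{equation}
defines the Kodaira--Spencer map $\kappa:T_qQ\to H^1(\Theta|_{Z_q})$.

\begin{definition}
The deformation has {\it defect at most $c$} if $\dim\operatorname{coker}\kappa\leq c$ for all $q$
and $Z$. It is {\it complete} if this holds with $c=0$. An identity holds for the {\it generic
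analytic structure} if it holds on the general fiber of every complete deformation.
\end{definition}

The excluded subset depends on the identity. As in \cite{NNII}, countably many identities can be
required at once. For $C=\emptyset$ a complete deformation restricts on large cycles to the complete
deformations of Laufer \cite{La}, which are the ones used in \cite{NNII}.

For any vector bundle $\mathcal B$ on $\cX$ there is, locally on $Q$, a cycle $Z$ such that
\begin{equation}\label{eq:large}
H^1(\tX_q,\mathcal B_q)=H^1(Z_q,\mathcal B_q)\quad\mbox{for all $q$}.
\end{equation}
Indeed, fix a cycle $A>0$ with $(A,E_v)<0$ for all $v$. By relative Serre vanishing,
$H^1(E_{v,q},\mathcal B_q(-jA-l))=0$ for $0\leq l\leq A$ and $j\geq j_0$. By the formal function
theorem we can take $Z=j_0A$.

Every pair $(\tX,D)$ has a complete deformation. Choose a small bidisc at a general point of each
$E_v$. The complement of these points in $E$ is affine. So, for a given $Z$, the space
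$H^1(\Theta|_Z)$ is spanned by cocycles $\xi_i$ defined near the boundary circles of the corresponding
discs of $E$. Reglue the bidiscs by the time one flow of $\sum q_i\xi_i$. Then $\kappa$ is onto at
$q=0$, and by taking $Z$ large we get this for all cycles. Since the top cohomology $H^1$ commutes with
base change, (\ref{eq:large}) and Nakayama's lemma give completeness near $q=0$.

Nodes can be blown up simultaneously in all the fibers. The sequence (\ref{eq:KS}) pulls back to the
corresponding sequence on $b^*Z$, so this does not increase the defect.

\subsection{The family of natural bundles}
On $\cX$ the word `stable' refers to all of $\Theta_\cX$. The family $(\cX,\cD)$ is topologically
trivial. By this and \ref{ss:lat}(3), a natural bundle on one fiber extends uniquely to a bundle on
$\cX$ with an integrable logarithmic connection, and the lattices on $\cX$ correspond bijectively to
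the lattices on any fiber. We keep the same symbols for the extensions.

The sheaf $\cF=\cV/\cV'$ is locally a pullback from a fiber. Hence it is flat over $Q$, and its support is
proper. By Grauert's theorems the sets $\{q:h^i(\cF_q)\geq k\}$ are closed and analytic. Moreover, if
$h^0(\cF_q)$ is constant, then $\lambda_*\cF$ is locally free with fibers $H^0(\cF_q)$.

A section $t$ of $\cF_q$ defines an $\cO$--linear map $\nabla t:\Theta\to\cF_q$,
$\xi\mapsto\nabla_\xi t$. We write $\nabla_\Theta t$ for its image, in $\cF_q$ or in any quotient.

\begin{lemma}\label{lem:obs}
Assume that $\lambda$ has defect at most $c$ and that $h^0(\cF_q)$ is constant. Then for any
$t\in H^0(\cF_q)$ and any coherent quotient $\cN$ of $\cF_q$ one has
$$h^1(\cN)\leq c+h^1(\cN/\nabla_\Theta t).$$
\end{lemma}
\begin{proof}
Choose $Z$ with $\cV(-Z)\subset\cV'$. Extend $t$ to a section of $\cF$ over a neighbourhood of $q$.
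Differentiating the extension, we see that $\nabla t:\Theta|_{Z_q}\to\cF_q$ extends to
$\Theta_\cX|_{Z_q}$. By (\ref{eq:KS}), the induced map $H^1(\Theta|_{Z_q})\to H^1(\cN)$ vanishes on the
image of $\kappa$. So its rank is at most $c$. Its cokernel is $H^1(\cN/\nabla_\Theta t)$.
\end{proof}

\section{A special section of a rank two bundle}

\subsection{}
Fix an arbitrary deformation, a natural bundle $\cS$ of rank two on $\cX$, and a cycle
$Y=\sum r_vE_v>0$ such that $\cS|_Y$ is positive. Let $|Y|$ be the support of $Y$.

\begin{proposition}\label{prop:key}
Assume that $s\in H^0(\cX,\cS|_Y)$ has the following properties:

(i) $s$ and its iterated derivatives along $\Theta_\cX$ generate every stalk of $\cS|_Y$;

(ii) $\nabla_\xi s\wedge\nabla_\eta s=0$ in $\det\cS|_Y$ for all vertical fields $\xi,\eta\in\Theta$.

\noindent Then for general $q$ there exists $t\in H^0(Y_q,\cS_q)$ such that $s\wedge t$ does not vanish
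identically on any component of $|Y_q|$.
\end{proposition}

Informally, (ii) says that $s$ maps $Y_q$ to a curve in $\C^2$. In the main case $t$ is made from one
term of the expansion of this curve. The proof fills the rest of the section. We can assume that
$|Y|$ is connected.

\begin{step}\label{st:node}{\bf The nodes.}
Consider a node $p\in E_v\cap D_w$ with $E_v\subset|Y|$, and coordinates in which $E_v=\{x=0\}$ and
$D_w=\{y=0\}$. By \ref{ss:lat}(3) we can trivialize $\cS$ along $x=y=0$ by parallel transport. Then
$R:=R_v(p)$ and $R':=R_w(p)$ are constant commuting matrices, $R$ is invertible, and $s$ restricts to
a vector $u(q)\in\C^2$. The vectors $u(q)$ do not all lie in one line invariant under $R$ and $R'$.
Otherwise the sections with values in this line along $x=y=0$ would form a stable subsheaf,
contradicting (i).

By (ii), $Ru\wedge R'u=0$. So each $u(q)$ lies in an eigenspace of $R^{-1}R'$, and by analyticity all
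of them lie in the same one. This eigenspace is invariant under $R$ and $R'$, hence it is $\C^2$.
Together with positivity this gives
\begin{equation}\label{eq:mu}
R'=\mu R,\qquad \mu\geq0,\qquad\mbox{and $\mu>0$ if $D_w\subset|Y|$}.
\end{equation}
It follows that for general $q$ we have $u(q)\neq0$, and that $u(q)$ is not an eigenvector of $R$ unless
$R$ is scalar.

We claim that if $R_v$ is scalar at one point, then it is scalar along $E_v$. Its traceless part $N$
is horizontal, so this is clear if the point is not a node. If $R$ is scalar at the node $p$, then so is
$R'$. The leading term $y^jN_0$ of $N$, with $j>0$, would satisfy $jN_0+[R',N_0]=0$, which is
impossible. Thus $N=0$. In this situation the same argument shows that $R_w$ is scalar along $D_w$.

By (\ref{eq:mu}) and the connectedness of $|Y|$ there are two cases. Either the residues are scalar
along all the components of $D$ which meet $|Y|$, or the residues of the components of $|Y|$ are
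nowhere scalar.
\end{step}

\begin{step}{\bf The case of scalar residues.}
In this case the connection of ${\mathcal E}nd(\cS)$ has no poles near $|Y|$. So $\bP(\cS)$ is a flat
bundle there. Its holonomy group $H\subset{\rm PGL}_2(\C)$ along $|Y_q|$ does not depend on $q$.

On $E_v$ the section $\nabla_{x\partial_x}s$ is a non-zero constant multiple of $s$. Hence by (ii) the
line spanned by $s$ is horizontal along $E_{v,q}$. It extends horizontally over the zeros of $s$. For
general $q$ these lines agree at the nodes, since $u(q)\neq0$. So they define a horizontal section of
$\bP(\cS)$ over $|Y_q|$, that is, a fixed point $\ell(q)\in\bP^1$ of $H$.

The point $\ell(q)$ depends holomorphically on $q$. It is not constant, since otherwise the line
spanned by $s$ along $\cE_v$ would be stable under $\Theta_\cX$, contradicting (i). Therefore $H$ has
infinitely many fixed points, and so it is trivial. Then ${\mathcal E}nd(\cS_q)$ is a trivial flat
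bundle near $|Y_q|$. We take $t=As$, where $A$ is a flat endomorphism which does not preserve $\ell(q)$.
\end{step}

\begin{step}{\bf Non-scalar residues: a stable line subbundle.}
From now on the residues are nowhere scalar. The eigenlines of $R_v$ are stable, so by (i) $s$ is not
an eigenvector of $R_v$ at a general point of $\cE_v$. We fix a general $q$, work on its fiber, and
omit $q$ from the notation. Let $0<\alpha\leq\beta$ be the exponents along $E_v\subset |Y|$.

We claim that near $|Y|$ there is a stable line subbundle $\cL\subset\cS$ whose fiber at each
$p\in E_v$ is $\ker(R_v(p)-\alpha)$. Take coordinates at $p$ with $E_v=\{x=0\}$ and $D\subset\{xy=0\}$.
Then $\nabla_{x\partial_x}$ and $\nabla_{y\partial_y}$ act on the fiber at $p$ as $R=R_v(p)$ and $\mu R$,
where $\mu=0$ if $p$ is not a node. Consider the equation
$$\nabla_{x\partial_x+y\partial_y}\,e=(1+\mu)\alpha\, e .$$
The matrices $j+(1+\mu)(R-\alpha)$ are invertible for all integers $j\geq1$. So, by recursion on the
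degree, there is a unique formal solution with prescribed $e(p)\in\ker(R-\alpha)$. It converges by the
usual majorant argument for Fuchsian systems.

Take $e(p)\neq0$. The sections $\nabla_{x\partial_x}e-\alpha e$ and
$\nabla_{y\partial_y}e-\mu\alpha e$ are solutions which vanish at $p$, so they are zero. Thus $\cO e$
is stable, and it has the required fibers at all nearby points of $|Y|$. By the same recursion, any
stable line subbundle with fiber $\C e(p)$ at $p$ contains $e$. Hence the local subbundles glue.
\end{step}

\begin{step}{\bf The definition of $t$.}
Let $\sigma$ be the image of $s$ in $(\cS/\cL)|_Y$. By the above and \ref{st:node}, its zero set
$\Sigma$ is finite and contains no node of $D$. On $Y\setminus\Sigma$ write $\nabla\sigma=\theta\sigma$.
Here $\theta\in\Omega^1(\log D)|_Y$ is closed. It vanishes nowhere, since its residue along $E_v$ is $\beta$.

Call a local section $u$ of $\cS|_{Y\setminus\Sigma}$ {\it basic} if $\theta\wedge\nabla u=0$. In this
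case define $\delta u$ by $\nabla u=\theta\otimes\delta u$. Since $\nabla^2=0$ and $d\theta=0$, the section
$\delta u$ is basic again. The section $s$ is basic. Indeed, take a local basis $\xi,\eta$ of $\Theta$ with
$\theta(\xi)=1$ and $\theta(\eta)=0$. Then $\nabla_\eta s$ lies in $\cL|_Y$, and $\nabla_\xi s$ generates
$(\cS/\cL)|_Y$. So (ii) gives $\nabla_\eta s=0$.

Let us compute $\delta$ near a point of $E_v$ which is not a node. Put $r=r_v$ and $m=\beta-\alpha$. By
\ref{ss:lat}(3) and the normal form of a Fuchsian system in one variable, there is a frame with
\begin{equation}\label{eq:nf}
\nabla e_1=\frac{dx}{x}\,\alpha e_1,\qquad \nabla e_2=\frac{dx}{x}\,(\beta e_2+\nu x^me_1).
\end{equation}
Here $\nu$ is a constant, which is zero unless $m\in\Z$. We have $\cL=\cO e_1$. Write
$s=s_1e_1+s_2e_2$ modulo $x^r$. Near a point where $s_2\neq0$ choose a branch of
$g=(\log s_2)/\beta$, and set
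$$\tilde x=e^{g}x,\qquad \tilde e_1=e^{\alpha g}e_1,\qquad\tilde e_2=s_2(e_2+\nu g\,x^me_1).$$
If $m\in\Z$ then $\tilde x^m\tilde e_1=s_2x^me_1$. Differentiation shows that (\ref{eq:nf}) holds for
$\tilde x,\tilde e_1,\tilde e_2$ too, and that $\theta=\beta\,d\tilde x/\tilde x$. Therefore the basic
sections are the constant linear combinations of the sections $\tilde x^j\tilde e_i$, $0\leq j<r$, and
$\delta=\beta^{-1}\nabla_{\tilde x\partial_{\tilde x}}$. As $\tilde e_2$ maps to $\sigma$, we get
$$s=\tilde e_2+\sum_{j<r}a_j\tilde x^j\tilde e_1\qquad(a_j\in\C).$$
The eigenvalues of $\delta$ are $(\alpha+j)/\beta$ and $(\beta+j)/\beta$. Its generalized eigenspace
for the eigenvalue $1$ is spanned by $\tilde e_2$, together with $\tilde x^m\tilde e_1$ if
$m\in\{0,\dots,r-1\}$.

The characteristic polynomial of $\delta$ depends only on $v$. So there is a single polynomial $P$ such
that $P(\delta)$ is the projection onto this generalized eigenspace for all $v$. We define
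$$t:=\delta P(\delta)\,s.$$
This is a section of $\cS$ on the whole of $Y\setminus\Sigma$, the nodes included.
\end{step}

\begin{step}{\bf The properties of $t$.}
If $m\notin\{0,\dots,r-1\}$, then $t=\tilde e_2=s_2e_2$ modulo $x^r$, and this extends over the points of
$\Sigma\cap E_v$. Otherwise
$$t=\tilde e_2+(a_m+\nu/\beta)\,\tilde x^m\tilde e_1=
s_2\big(e_2+(\nu g+a_m+\nu/\beta)\,x^me_1\big).$$
Use this in a frame (\ref{eq:nf}) centered at a point $p\in\Sigma$. Since $t$ is single valued, the local
functions $\nu g+a_m$ define a single valued function on a punctured disc of $E_v$ around $p$. Its
differential is $\nu\,dg$. But $dg$ has a non-zero period, because $s_2(p)=0$. Hence $\nu=0$, and $a_m$ is
one constant on the punctured disc. So $t$ extends over $p$ in this case too.

Finally, restrict $s$ and $t$ to $E_v$. Then $s=\tilde e_2+a_0\tilde e_1$. If $m>0$, then $t=\tilde e_2$,
and $a_0\neq0$ because $s$ is not an eigenvector. If $m=0$, then $t-s=(\nu/\beta)\tilde e_1$, and
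$\nu\neq0$ because $R_v$ is not scalar. In both cases $s\wedge t\neq0$. This proves Proposition
\ref{prop:key}. \qed
\end{step}

\section{The cohomology of restricted natural bundles}

\subsection{The setup}
We prove a statement for arbitrary deformations.

\begin{theorem}\label{th:main}
Let $\cF=\cV/\cV'$ be positive, with $\cV$ of rank $n\leq2$. If $\lambda$ has defect at most $c$, then
$h^1(\cF_q)\leq\htop(\cF)+nc$ for general $q$.
\end{theorem}

This implies Theorem B. Indeed, take a component of codimension $c$ of the set considered there, and
restrict the deformation to a small ball in its smooth part. The restriction has defect at most $c$.
Hence $k\leq nc$.

\subsection{The proof in short}
We replace $\cV$ by the lattice $\cU$ generated by the sections of all the nearby fibers, and we show that
$h^1(\cU/\cV')\leq nc$. By Lemma \ref{lem:obs}, dividing by the derivatives of a section lowers $h^1$ by at
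most $c$. In rank one the derivatives of a general section $s$ leave only a sheaf of finite length. In
rank two they leave a sheaf which is cyclic at general points, and we need a second section to remove it.
Such a section may not exist on $\cF$. Proposition \ref{prop:key} provides it on a suitable subquotient.

\subsection{The detailed proof}
By semicontinuity it is enough to prove the inequality for one $q$. So at any stage we can replace $Q$ by
a smaller ball.

\begin{step}{\bf The lattice $\cU$.}
We can assume that $h^0(\cF_q)$ is constant, and that some finite dimensional space
$B\subset H^0(\cX,\cF)$ restricts isomorphically onto each $H^0(\cF_q)$. By \ref{ss:lat}(1) there is a
smallest lattice $\cV'\subset\cU\subset\cV$ with $B\subset H^0(\cX,\cU/\cV')$. Then $(\cU/\cV')_q$ and
$\cF_q$ have the same sections. By Lemma \ref{lem:RR},
$$h^1(\cF_q)=h^1((\cU/\cV')_q)-\eu((\cV/\cU)_q)\leq h^1((\cU/\cV')_q)+\htop(\cF).$$
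So it remains to prove that for some $q$
\begin{equation}\label{eq:goal}
h^1((\cU/\cV')_q)\leq nc .
\end{equation}
For $E_v$ in the support of $\cU/\cV'$ let $\cU_v$ be the reflexive hull of $\cV'+\cU(-E_v)$. It is a
lattice strictly smaller than $\cU$. We call $s\in B$ {\it good} if it is not a section of any
$\cU_v/\cV'$. By the minimality of $\cU$, this excludes finitely many proper subspaces of $B$.

Assume that $s$ is good, and denote its local lifts to $\cU$ by $s$ too. Then $s$ is non-zero in the fiber
of $\cU$ at a general point of each such $\cE_v=\{x=0\}$. The same is true for $\nabla_{x\partial_x}s$,
because the residue of $\cU$ is invertible by \ref{ss:lat}(2).

If $n=1$, this shows that $(\cU/\cV')_q/\nabla_\Theta s$ has finite length for general $q$. Then
(\ref{eq:goal}) follows from Lemma \ref{lem:obs}. In the sequel $n=2$.
\end{step}

\begin{step}{\bf The lattice $\cS$.}
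There are countably many sequences $b$ of blow ups of nodes over the support of $\cF$. For each of them
we repeat the above definitions with $b^*\cF$ and $b^*B$. We choose $s\in B$ such that $b^*s$ is good for
every $b$.

Let $\cS\subset\cV$ be generated by $\cV'$, by the local lifts of $s$, and by their iterated derivatives
along $\Theta_\cX$. It is coherent and stable. Write the image of $\wedge^2\cS\to\det\cV$ as
$J\cdot\det\cV$. The ideal $J$ is preserved by $\Theta_\cX$. Hence it is locally generated by monomials in
the equations of the components of $\cD$. So for a suitable $b$ it becomes locally principal.

As $b^*\Theta_\cX$ is the logarithmic tangent bundle of the blown up family, the sheaf $\cS$ of that
family is the image of $b^*\cS$. By Lemma \ref{lem:blow} it is enough to prove the theorem for $b^*\cF$.
Thus we can assume that $J$ is locally principal and that $s$ is good. Then, locally, $J\cdot\det\cV$ is
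generated by $g_1\wedge g_2$ for two sections $g_1,g_2$ of $\cS$. By Cramer's rule they form a basis of
$\cS$. So $\cS$ is a lattice, and $\cV'\subset\cS\subset\cU$.
\end{step}

\begin{step}{\bf The cycle $Y$.}
Put $\cT:=\cV'+\nabla_\Theta s\subset\cS$; here only first derivatives along vertical fields are taken.
Let $r_v$ be the length of $\cS/\cT$ along $\cE_v$, and set $Y=\sum r_vE_v$ and $\cK=\cS(-Y)$.

Assume that $r=r_v>0$, and work near a general point of $\cE_v$. Since $s$ is good,
$e:=\nabla_{x\partial_x}s$ can be completed to a frame $e,e'$ of $\cS$. Then $\cT=\langle e,x^re'\rangle$.
The subsheaf $\langle e,xe'\rangle$ is not stable. Indeed, it contains $\cV'$, and $e\equiv R_vs$ modulo
$x\cS$, with $R_v$ invertible. So if it were stable it would contain $s$, and hence $\cS$.

Let $j$ be maximal with $\cV'\subset x^j\cS$. If $j<r$, then $\cV'\subset\cT$ implies
$x^{-j}\cV'+x\cS=\langle e,xe'\rangle$. This is impossible, since the left hand side is stable. Therefore
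$$\cV'\subset x^r\cS\subset\cT .$$

We draw three conclusions. First, $\cV'\subset\cK$ everywhere. Second, $\cK\subset\cT$ at the general
points of all the $\cE_v$. Third, $s$ induces a section of $\cS|_Y=\cS/\cK$ to which Proposition
\ref{prop:key} applies, provided that $Y\neq0$. Indeed, $\cS|_Y$ is positive by \ref{ss:lat}(2), (i) is the
definition of $\cS$, and (ii) follows from $\cT=\langle e,x^re'\rangle$.
\end{step}

\begin{step}{\bf The end of the proof.}
Shrink $Q$ so that $h^0((\cU/\cK)_q)$ is constant too. Fix a general $q$, and put
$\cN:=(\cU/(\cT+\cK))_q$. This is the quotient of $(\cU/\cT)_q$ by a subsheaf of finite length. So Lemma
\ref{lem:obs}, applied to $\cU/\cV'$ and $s$, gives
\begin{equation}\label{eq:first}
h^1((\cU/\cV')_q)\leq c+h^1(\cN).
\end{equation}
Let $p$ be a general point of a component $E_{v,q}$ of the support of $\cN$. The fiber $\cN(p)$ is a
non-zero quotient of the line $\cU(p)/\C R_vs(p)$, hence it equals this line. We claim that the linear map
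$$H^0((\cU/\cK)_q)\to\cN(p),\qquad t\mapsto(\nabla_{x\partial_x}t)(p),$$
is not zero. As $R_v$ is invertible, it is enough to find $t$ such that a local lift satisfies
$t(p)\notin\C s(p)$.

If $\cS=\cU$ at the general point of $\cE_v$, then $r_v>0$. In this case we take the section of
$(\cS/\cK)_q$ given by Proposition \ref{prop:key}. Otherwise the reflexive hull of $\cS+\cU(-E_v)$ is a
lattice strictly smaller than $\cU$, and it contains the lifts of $s$. By the minimality of $\cU$, it does
not contain the lifts of some $t\in B$. Since $p$ and $q$ are general, this $t$ works. The claim is proved.

Thus a general $t\in H^0((\cU/\cK)_q)$ has non-zero image for all $v$. By Nakayama's lemma
$\cN/\nabla_\Theta t$ has finite length. Lemma \ref{lem:obs}, applied to $\cU/\cK$ and $t$, gives
$h^1(\cN)\leq c$. Together with (\ref{eq:first}) this proves (\ref{eq:goal}), and Theorem \ref{th:main}. \qed
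\end{step}

\section{Applications. Hilbert functions and coverings}

\subsection{The cohomology over $\tX$}
Write $\cm(\cV):=\min_{\cU\subset\cV}\chi(\cU)$. By Lemma \ref{lem:RR} the minimum exists, and the
{\it excess} $h^1(\tX,\cV)-\chi(\cV)+\cm(\cV)$ is non-negative. Below, codimensions are taken in the base
of a complete deformation. The next statement contains Theorem A(a).

\begin{corollary}\label{cor:X}
Let $\cV$ have rank $n\leq2$, with exponents positive along $E$ and non-negative along $\tC$. Then the
locus where its excess is at least $k$ has codimension at least $k/n$.
\end{corollary}
\begin{proof}
Choose $Z$ as in (\ref{eq:large}). Then $\cV|_Z$ is positive and
$\htop(\cV|_Z)\leq\chi(\cV)-\cm(\cV)$. Apply Theorem B.
\end{proof}

\begin{corollary}\label{cor:pg}
One has $p_g\geq p_a$, and the locus $\{p_g\geq p_a+k\}$ has codimension at least $k$.
\end{corollary}
\begin{proof}
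For any cycle $l>0$ we have $p_g\geq h^1(\cO_l)\geq1-\chi(l)$; this is Wagreich's inequality. Since
$H^0(\cO_{\tX})\to H^0(\cO_E)$ is onto, $p_g=h^1(\cO_{\tX}(-E))+1-\chi(E)$. Hence the excess of
$\cO_{\tX}(-E)$ is $p_g-1+\min_{l\geq E}\chi(l)$. This is at least $p_g-p_a$, and Corollary \ref{cor:X}
applies. Both numbers vanish on the general fiber, so in fact they are equal.
\end{proof}

\subsection{Unitary monodromy}
Let $\rho$ be unitary. Locally $\cV_\rho$ has a frame $e_i=x^{a_i}y^{b_i}u_i$, where the $u_i$ are
orthonormal multivalued flat sections and $0\leq a_i,b_i<1$. For $s=\sum s_ie_i$ we have
\begin{equation}\label{eq:norm}
\|s\|^2=\sum|s_i|^2|x|^{2a_i}|y|^{2b_i}.
\end{equation}
So the sections of $\cV_\rho$ are the holomorphic sections off $D$ which are locally bounded near $D$. Let
$\cV^+_\rho\subset\cV_\rho$ be the lattice whose exponents along $E$ are in $(0,1]$.

\begin{lemma}\label{lem:unit}
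If $\rho$ has no non-zero invariant vector, then $H^0(\tX\setminus E,\cV_\rho)=H^0(\tX,\cV_\rho^+)$ for any
analytic structure.
\end{lemma}
\begin{proof}
For a section $s$ on $\tX\setminus E$ the function $\|s\|^2$ is continuous and plurisubharmonic. It is
bounded near $o$, by the maximum principle on the curves $\{f=\epsilon\}$, $\epsilon\neq0$, where $f$ is a
non-zero element of the maximal ideal. Hence $s$ is a section of $\cV_\rho$ on $\tX$. Then $\|s\|^2$ is
continuous and plurisubharmonic on $\tX$, so it is constant on $E$.

Along $E_v=\{x=0\}$, away from the nodes, the vector $\sum_{a_i=0}s_i(0,y)u_i$ is holomorphic and has
constant norm. So it is locally constant. At a node the vectors of the two branches agree, both being
$\sum_{a_i=b_i=0}s_i(0,0)u_i$. Thus these vectors define a flat section on $\tX\setminus D$, which is zero by
assumption. This means that $s$ is a section of $\cV^+_\rho$.
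\end{proof}

\begin{proof}[Proof of Theorem A(b) and (c)]
For lattices $\cU\subset\cV$ the long exact sequence and Lemma \ref{lem:RR} give
\begin{equation}\label{eq:les}
\dim H^0(\cV)/H^0(\cU)=\big(\chi(\cU)-h^1(\cU)\big)-\big(\chi(\cV)-h^1(\cV)\big).
\end{equation}
For $\cV\in\Lambda_\rho$ put $\cV_1=\cV\cap\cV_\rho^+$. By Lemma \ref{lem:unit}, $H^0(\cV_1)=H^0(\cV)$.
Corollary \ref{cor:X} applies to $\cV_1$. So for a generic structure
$$\chi(\cV)-h^1(\cV)=\chi(\cV_1)-h^1(\cV_1)=\cm(\cV_1)\geq\cm(\cV)\geq\chi(\cV)-h^1(\cV).$$
Hence equality holds throughout, which is the first statement of (b). In particular,
$\cm(\cW)=\cm(\cV_\rho^+)$ for all $\cW\supset\cV_\rho$. Every lattice lies in such a $\cW$, so this common
value is $\min_{\Lambda_\rho}\chi$. This gives the second statement.

For (c), choose a lattice $\cW$ containing both $\cV$ and $\cV_\rho$. Then
$H^0(\tX,\cW)=H^0(\tX\setminus E,\cV_\rho)$. Now apply (\ref{eq:les}) and (b) to $\cV\subset\cW$.
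\end{proof}

The proof shows that $\cV$ and $\cV_1$ have the same excess on every fiber. So the codimension estimate of
Corollary \ref{cor:X} holds for all $\cV\in\Lambda_\rho$ as well.

\subsection{The geometric genus of a covering}
\begin{proof}[Proof of Theorem A(d)]
Let $f:\tX'\to\tX$ be the normalized pullback of the covering. It is ramified only over $D$, so the
singularities of $\tX'$ are cyclic quotients. They are rational, hence $p_g(X',o')=h^1(f_*\cO_{\tX'})$.

Off $D$ the sheaf $f_*\cO_{\tX'}$ is the flat bundle of the permutation representation. By normality its
sections near $D$ are the bounded ones. So (\ref{eq:norm}) gives
$f_*\cO_{\tX'}=\cO_{\tX}\oplus\bigoplus_i\cV_{\rho_i}$. The action of $\pi$ on the sheets is transitive, so
the $\rho_i$ have no non-zero invariant vectors. The formula follows from Corollary \ref{cor:pg} and
part (b). Finally, if a finite group has an abelian subgroup of index $\leq2$, then its irreducible
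representations have rank $\leq2$.
\end{proof}

By Lemma \ref{lem:RR}, the value in Theorem A(d) is also the minimum of $p_g(X',o')$ over all the analytic
structures of $(X,C)$, the topological covering being fixed.

\section{Examples. Sharpness of the results}\label{s:ex}

\subsection{The codimension estimate is attained}
Let $E_0$ be a rational curve with $E_0^2=-2k$. Attach to it $k$ disjoint elliptic curves $E_i$ with
$E_i^2=-1$, each at one point $p_i$. For $l=jE_0+\sum m_iE_i\geq0$ we have
$$\chi(l)=j+2k\binom j2+\sum_i\Big(\binom{m_i}2-jm_i\Big)\geq j+\frac{kj(j-3)}2\geq1-k=\chi(E).$$
So $p_a=k=h^1(\cO_E)$.

Choose a plumbing in which the normal bundle of $E_i$ is $\cO_{E_i}(-p_i)$. Then the degree zero bundles
$\cO_{E_i}(-E)$ are trivial. In a complete deformation they remain trivial on a locus defined by $k$
equations. There $p_g\geq h^1(\cO_{E+\sum_{i\geq1} E_i})=2k=p_a+k$. So Corollary \ref{cor:pg} is sharp for
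every $k$. On this locus of codimension $k$ the excess of $\cO_{\tX}(-E)^{\oplus n}$ is at least $nk$. Hence
the constant $1/n$ in Theorem B is optimal for both $n=1$ and $n=2$.

\subsection{Theorem B fails in rank three}
Take the minimal resolution of the $E_8$ singularity, with $C=\emptyset$ and central curve $E_0$. Let $\tau$ be
the standard rank two representation of the binary icosahedral group $\pi$. For a neighbour $E_w$ of $E_0$
the group $G_w$ is abelian. So there is a lattice strictly between $\cV_\tau(-E_w)$ and $\cV_\tau$, and its
degree on $E_0$ differs from that of $\cV_\tau$ by one. Hence some $\cW\in\Lambda_\tau$ has odd degree $d$ on
$E_0$.

Choose a cycle $l$ with $(l,E_0)=d+1$ and with all its coefficients large. Put $\cV=({\rm Sym}^2\cW)(-l)$.
Then $\cF=\cV|_{E_0}$ is positive, and on any fiber of any deformation
$$\cF_q=\cO(e-1)\oplus\cO(-1)\oplus\cO(-e-1)\qquad\mbox{with $e>0$ odd}.$$
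So $h^1(\cF_q)=e>0$, while $\eu(\cF_q)=0$. On the other hand, $G_0$ maps onto $\pi$, and ${\rm Sym}^2\tau$ is
irreducible. By \ref{ss:top} no lattice lies strictly between $\cV(-E_0)$ and $\cV$. Hence $\htop(\cF)=0$.
Adding the same copies of $\cO_{\tX}(-E)$ to both lattices gives examples in every rank $n\geq3$.

\subsection{Theorem A(d) fails in degree four}
Here the obstruction is a lifting invariant, of the kind studied by Serre \cite{Se}. Let $X=\C^2$, let $C$
consist of six smooth pairwise transversal branches, and let $\tX$ be the blow up of the origin. The group
$\pi$ is generated by six meridians, subject to the relations that their product is central. This product is
the meridian of $E$.

Take the unit quaternions $a=(1+{\bf i})/\sqrt2$ and $b=(1+{\bf j})/\sqrt2$. Send the meridians to
$a,a,a,a,b,b^{-1}$. The product is $-1$, so this defines a representation $\tau:\pi\to{\rm SU}(2)$. Its image
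in ${\rm SO}(3)$ is the rotation group $S_4$ of the cube, and the meridians map to 4--cycles. Let $X'$ be the
corresponding covering of degree four. Its permutation representation is $1\oplus\rho$, where
$\rho={\rm ad}\,\tau\otimes{\rm sgn}$ is irreducible of rank three.

Let $\cW$ be the natural bundle with monodromy $\tau$, with exponents $\pm1/8$ along $\tC$ and $1/2,1/2$ along
$E$. By (\ref{eq:deg}), $\cW$ has degree $1$ on $E$, and $\cV_{\rm sgn}$ has degree $-3$. Comparing the
exponents we get $\cV_\rho={\rm ad}\,\cW\otimes\cV_{\rm sgn}$. Thus
$$\cV_\rho|_E=\cO(e-3)\oplus\cO(-3)\oplus\cO(-e-3)\qquad\mbox{with $e>0$ odd}.$$
The preimage of $E$ in $\tX'$ is reduced and connected, so this bundle has no sections. Hence $e=1$.

The bundles $\cV_\rho(-jE)|_E$ have $h^1=6,3,1$ for $j=0,1,2$, and $h^1=0$ for $j\geq3$. For $j=0,1$ they have
no sections. Therefore $p_g(X',o')=h^1(\tX,\cV_\rho)=10$ for {\it every} such curve $C$.

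On the other hand, $\rho$ is irreducible, so the only lattices are the bundles $\cV_\rho(-jE)$. We have
$\eu(\cV_\rho(-jE)|_E)=3j-6$ and $p_a=0$. So the expression in Theorem A(d) equals $6+3=9$.

\end{document}
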